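# Gaussian spectral fluctuations on random covers in polynomially small windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maoz proved a central limit theorem for smooth eigenvalue counts in windows of width $1/L$ on random degree-$n$ covers of a closed hyperbolic surface, taking first $n\to\infty$ and then $L\to\infty$. We prove it in a single limit, for all $L\to\infty$ with $L=O(n^{1/30})$. We also obtain an explicit centring, independence of separated windows, and Gaussian fluctuations in the energy on a single typical cover. The main new tool is a switching of covers along pairs of long closed geodesics.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a closed connected oriented hyperbolic surface of genus $g\ge2$, and let $\chi$ be a unitary character of $\Gamma$. Choose $\phi\in\mathrm{Hom}(\Gamma,S_n)$ uniformly, with expectation $\mathbb E_n$, and let $X_\phi$ be the associated cover. Write the eigenvalues of its $\chi$-twisted Laplacian as $\lambda_j=\frac14+r_j^2$. Those not inherited from $X$ are called *new*.

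Let $\psi$ be real and even, with $\hat\psi(u)=\frac1{2\pi}\int\psi(x)e^{-iux}dx$ smooth and supported in $[-1,1]$. Put
$$h_\alpha(r)=\psi(L(r-\alpha))+\psi(L(r+\alpha)),$$
$$\mathcal W(f)=\sum_{\rm new}f(r_j)-(n-1)(g-1)\int_{\mathbb R}f(r)\,r\tanh(\pi r)\,dr,\qquad W(\alpha)=\mathcal W(h_\alpha).$$
Thus $W(\alpha)$ is Maoz's statistic $\sum_jh_\alpha(r_j)$ minus an explicit constant. Let $\mathcal N$ be a centred Gaussian with the GOE/GUE variance
$$\sigma^2=(1+\mathbf 1_{\chi^2=1})\int_{\mathbb R}|u|\hat\psi(u)^2du .$$

### Previous results

Naud [Na] proved that the variance of $W(\alpha)$ tends to $\sigma^2$ in the iterated limit $\lim_{L\to\infty}\lim_{n\to\infty}$. Maoz [M1] proved that all central moments become Gaussian in this limit. He also showed that the centred energy variance of a typical cover tends to $\sigma^2$. Moy [Mo] treated variable negative curvature at high energy. The Weil–Petersson analogues are in [R, RW1, RW2, MM]. In all these theorems the degree or genus tends to infinity first.

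At polynomial scales there are spectral gap estimates [MPH, HMT] and estimates for the eigenvalue distribution [KT], but these do not identify the fluctuations. For random regular graphs of fixed degree, the recent mesoscopic central limit theorem of Lee [Le] requires $L=o(\log n)$.

### New results

Fix $\alpha_0>0$. Let $L$ and $T\ge2$ depend on $n$, with
$$L/\log T\to\infty,\qquad LT=O(n^{1/30}).\tag{R}$$
For a fixed energy, (R) just says that $L\to\infty$ and $L=O(n^{1/30})$. Some condition like the first is needed, since the variance can oscillate when $L\le c\log\alpha$ [Mo].

**Theorem 1.** *Assume (R). Fix $m$, and let $\alpha_1,\dots,\alpha_m\in[\alpha_0,T]$ depend on $n$, with $L|\alpha_i-\alpha_j|\to\infty$ for $i\ne j$. Then $(W(\alpha_1),\dots,W(\alpha_m))$ converges in distribution to $m$ independent copies of $\mathcal N$.*

**Theorem 2.** *Assume (R), and let $I\subset[\alpha_0,T]$ be intervals with $L|I|\to\infty$. For every continuous $u$ with $u(x)=O(1+x^2)$,*
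$$\frac1{|I|}\int_Iu(W(\alpha))\,d\alpha\longrightarrow\mathbb E\,u(\mathcal N)\quad\text{in probability.}$$

At an eigenvalue below $\frac14$, the function $h_\alpha$ can be exponentially large in $L$. For moments we therefore also use a truncation. Fix a smooth $\theta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Put $W^\flat(\alpha)=\mathcal W\big(h_\alpha(r)\theta(L^2r^2)\big)$.

**Theorem 3.** *Fix $k\ge1$.*

*(a) If $\alpha>0$ is fixed, $L\to\infty$ and $L\le(\log n)/k$, then $\mathbb E_nW(\alpha)^k\to\mathbb E\mathcal N^k$.*

*(b) If $\alpha\in[\alpha_0,T]$, $L/\log T\to\infty$ and $LT=O(n^{1/(3k+4)})$, then $\mathbb E_nW^\flat(\alpha)^k\to\mathbb E\mathcal N^k$.*

The truncation is harmless by the following version of the gap theorem of [HMT], whose exponent is explicit and independent of $g$.

**Proposition 4.** *For $\varepsilon>0$ and $n^{-1/6}\le\eta\le\frac18$, the probability of a new eigenvalue in $[0,\frac14-\eta]$ is $O_\varepsilon(n^{\varepsilon-1}\eta^{-6})$.*

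Taking $\eta=L^{-2}$ shows that under (R),
$$\mathbb P\big(W(\alpha)=W^\flat(\alpha)\text{ for all }\alpha\big)\to1.\tag{1.1}$$

### Method

Section 2 extends the polynomial method of [CGTH, CGH, MPH] to general subgraph statistics of random covers. This gives Theorem 3 and Proposition 4. The exponent in Theorem 3 depends on $k$, so moments give a central limit theorem only for $L=n^{o(1)}$.

To reach a fixed power of $n$ we use Stein's method of exchangeable pairs, which needs only finitely many moment computations. Section 4 constructs the required switching. For cycle counts in regular graphs, switchings were combined with Stein's method by Johnson [J]. We do not claim that $1/30$ is optimal.

Implied constants may depend on $X,\chi,\psi,\alpha_0$ and other fixed parameters. The notation $O(n^{-\infty})$ means $O(n^{-A})$ for every $A$. Euler characteristic is denoted by $\mathrm{Eu}$.

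## 2. A transfer principle

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma$. Let $G$ be a finite directed graph with edges labelled by generators. A *realisation* of $G$ is a map $\iota:V(G)\to[n]$ with $\phi(a)\iota(x)=\iota(y)$ for each edge $x\to y$ labelled $a$. Let $\mathrm{emb}_G$ count the injective realisations.

A *pattern count* is the number of realisations of $G$ whose partition of $V(G)$ into fibres lies in a prescribed set. Examples are $1$, the degree $n$, and the number $\mathrm{fix}_\gamma$ of fixed points of $\phi(\gamma)$.

A *statistic of size $\le q$* is a linear combination of pattern counts on at most $q$ vertices, whose coefficients are independent of $n$ and have absolute sum at most $e^q$. Sizes add under multiplication.

**Proposition 5.** *Fix an integer $a\ge0$ and $0<\varepsilon\le1$, and let $q$ be sufficiently large. Let $F$ be a statistic of size $\le q$. Suppose that $|F|\le Bn^a$ on $\mathrm{Hom}(\Gamma,S_n)$ for all $n$, where $B\geq 1$, and that $\mathbb E_nF$ has a finite limit $F_\infty$. Then*
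$$|\mathbb E_nF-F_\infty|\lesssim_{g,a,\varepsilon}Bq^{(3+\varepsilon)(a+1)}/n\qquad(n\ge q^4).$$

*Proof.* We may take $q$ to be an integer. Splitting by partitions gives $F=\sum c_G\,\mathrm{emb}_G$ with $|V(G)|\le q$ and $\sum|c_G|\le(eq)^q$. This formula defines $F$ on all of $S_n^{2g}$. Let $\mathbb E^\circ$ be the uniform average there, and let $w=\prod_i[a_i,b_i]$.

For $\nu\vdash n$, let $\mathrm{tr}_\nu$ and $D_\nu$ be the corresponding irreducible character and dimension. Expanding $\mathbf 1_{w=1}$ in characters and using Frobenius' formula for $|\mathrm{Hom}(\Gamma,S_n)|$ gives
$$\zeta_n\,\mathbb E_nF=\sum_\nu D_\nu\,\mathbb E^\circ[F\,\mathrm{tr}_\nu(w)],\qquad\zeta_n=\sum_\nu D_\nu^{2-2g}.\tag{2.1}$$
By Liebeck and Shalev [LS], $\sum_\nu D_\nu^{-s}=2+O_s(n^{-s})$ for each $s>0$.

*Step 1: a bound for each term.* We claim that
$$|\mathbb E^\circ[\mathrm{emb}_G\,\mathrm{tr}_\nu(w)]|\le n^{|V(G)|}D_\nu^{-g}.\tag{2.2}$$
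Let $U$ be the unitary representation indexed by $\nu$. A fixed injection $V(G)\to[n]$ contributes either $0$ or $\mathrm{Tr}(M_1\cdots M_g)$, where each factor has the form
$$M=\mathbb E_{x,y\in S_n}\big[\mathbf 1_{x_0H}(x)\mathbf 1_{S}(y)\,U(xyx^{-1}y^{-1})\big].$$
Here $H$ is a pointwise stabiliser and $S\subset S_n$.

Let $E_1,\dots,E_k$ be a Hilbert–Schmidt orthonormal basis of the commutant of $U(H)$. Then $k=\langle\mathrm{tr}_\nu,\mathrm{tr}_\nu\rangle_H\le[S_n:H]$. Averaging conjugation over $H$ is the orthogonal projection onto this commutant, so
$$M=\frac1{[S_n:H]}\sum_jU(x_0)E_jU(x_0)^{-1}\,\mathbb E_y[u_j(y)U(y)^{-1}],\qquad u_j(y)=\mathbf 1_S(y)\langle U(y),E_j\rangle.$$
Schur orthogonality gives $\mathbb E|u_j|^2\le1/D_\nu$. Plancherel's formula then gives $\|\mathbb E[u_jU^{-1}]\|_{HS}\le1/D_\nu$. Hence $\|M\|_{HS}\le1/D_\nu$, and (2.2) follows because $g\ge2$.

*Step 2: truncation.* Let $n\ge q^{1+\varepsilon}$, and put $\eta=\varepsilon/8$, $b=\lceil6q/\eta\rceil$ and $m=\lceil bn^\eta\rceil$. We claim that $D_\nu\ge n^{\eta b}$ if the first row and the first column of $\nu$ are both shorter than $n-b$. By symmetry, assume that the row length $\nu_1$ is at least the column length.

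- If $\nu_1\ge m$, then $\nu$ contains a diagram with first row $m$ and $b$ further boxes. That diagram has at least $\binom mb\ge n^{\eta b}$ standard tableaux.
- If $\nu_1<m$, all hooks have length at most $2m$. Then $D_\nu\ge(n/2em)^n\ge n^{\eta n}$, because $n^{1-2\eta}\ge q^{1+\varepsilon/2}\ge4eb$.

By (2.2), these $\nu$ contribute at most $(eq)^qn^qn^{-\eta b/2}\sum_\nu D_\nu^{-1/2}=O(n^{-q})$ to (2.1). Conjugate partitions contribute equally, since $w$ is an even permutation. Therefore
$$\tfrac12\zeta_n\mathbb E_nF=R(n)+O(n^{-q}),\qquad R(n)=\sum_{\nu=(n-|\mu|,\mu),\ |\mu|\le b}D_\nu\,\mathbb E^\circ[F\,\mathrm{tr}_\nu(w)].\tag{2.3}$$

*Step 3: rationality.* For these $\nu$, the character $\mathrm{tr}_\nu(w)$ is a linear combination, with coefficients independent of $n$, of products $\prod_i\mathrm{fix}(w^{k_i})$ with $\sum k_i\le b$. This is the theory of character polynomials [Mac, §I.7]. In particular $D_\nu$ is a polynomial in $n$ of degree at most $b$.

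Thus $F\,\mathrm{tr}_\nu(w)$ is a fixed combination of counts $\mathrm{emb}_G$ with $|V(G)|\le Q:=q+4gb$. As in [Ni], each $\mathbb E^\circ\mathrm{emb}_G$ is either zero or a ratio of falling factorials $(n)_{|V(G)|}/\prod_{i=1}^{2g}(n)_{e_i}$ with $e_i\le Q$. Consequently
$$p(x)=R(1/x)\prod_{j<Q}(1-jx)^{2g}$$
is a Laurent polynomial with exponents $O(q)$. Since $R(n)\to F_\infty$, it is a polynomial, and $p(0)=F_\infty$.

*Step 4: extrapolation.* By (2.3), the polynomial $P(x)=x^ap(x)$ satisfies $|P(1/n)|\lesssim B$ for $n\ge q^{1+\varepsilon}$. Proposition 3.1 of [CGH] states that
$$\sup_{[0,\delta]}|P|\lesssim\sup_{1/n\le2\delta}|P(1/n)|\qquad\text{if }\delta\le1/(24\deg P).$$
Take $\delta=q^{-1-\varepsilon}/2$. Markov's inequality gives $|P^{(k)}|\lesssim_kBq^{(3+\varepsilon)k}$ on $[0,\delta]$. By Taylor's theorem,
$$|F_\infty|\lesssim Bq^{(3+\varepsilon)a},\qquad|p(1/n)-F_\infty|\lesssim Bq^{(3+\varepsilon)(a+1)}/n.$$
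The result follows from (2.3), since $\prod_{j<Q}(1-j/n)^{2g}=1+O(q^2/n)$ and $\zeta_n=2+O(n^{-2})$. ∎

In applications, $F$ is chosen in terms of $n$ and then frozen. We check the hypotheses for covers of every degree $N$, and use the conclusion at $N=n$.

## 3. The trace formula, the gap, and moments

Let $\mathcal P$ be the set of primitive unoriented closed geodesics of $X$. Let $\mathcal D$ consist of all $\delta=\beta^d$ with $\beta\in\mathcal P$ and $d=d_\delta\ge1$. Write $\ell_\delta$ for the length. Let $C_\delta$ count the primitive closed geodesics of $X_\phi$ that project to $\delta$. These correspond to the $d$-cycles of $\phi(\beta)$. We use two known results.

- **Poisson limit** [M2, Corollary 1.10], building on [MP2, PZ]. The joint moments of finitely many $C_\delta$ converge to those of independent Poisson variables with means $1/d_\delta$.
- **Prime geodesic theorem** (see [M1, §2.4]). For a unitary character $\chi'$ there is $c<1$ with $\sum_{\beta\in\mathcal P,\,\ell_\beta\le t}\mathrm{Re}\,\chi'(\beta)=\frac12\mathbf 1_{\chi'=1}\mathrm{Li}(e^t)+O(e^{ct})$.

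Let $f$ be real and even, with $\hat f$ smooth and supported in $[-q,q]$. Subtracting the Selberg trace formula for $X$ from that for $X_\phi$ [M1, §2.2] gives
$$\mathcal W(f)=\sum_{\delta\in\mathcal D}a_f(\delta)(\mathrm{fix}_\delta-1),\qquad a_f(\delta)=\frac{\mathrm{Re}\,\chi(\delta)\,\ell_\delta\,\hat f(\ell_\delta)}{d_\delta\sinh(\ell_\delta/2)}.\tag{3.1}$$
If $\|\hat f\|_\infty\lesssim1$, this is a statistic of size $O(q)$. Since $\mathrm{fix}_{\beta^k}=\sum_{d\mid k}dC_{\beta^d}$, we also have
$$\mathcal W(f)=\mu(f)+\sum_\delta y_\delta\,(C_\delta-1/d_\delta),\tag{3.2}$$
where
$$y_\delta=d_\delta\sum_{k\ge1}a_f(\delta^k),\qquad\mu(f)=\sum_\delta\big(\#\{\text{divisors of }d_\delta\}-1\big)a_f(\delta).$$
Note that $|y_\delta|\lesssim\|\hat f\|_\infty\ell_\delta e^{-\ell_\delta/2}$. Only proper powers contribute to $\mu(f)$, so $|\mu(f)|\lesssim q\|\hat f\|_\infty$.

**Lemma 6.** *Let $1\le\Lambda,T\le n$. Let $F$ be real, even and smooth, with $|F^{(j)}(s)|\lesssim_{j,A}\Lambda^j(1+|s|/T)^{-A}$ for all $j,A$. Put $f_0(r)=F(\sqrt{r^2+1/4})$ and $q=\Lambda n^\varepsilon$, with $\varepsilon>0$ fixed. There is a real even $f$, with $\hat f$ smooth and supported in $[-q,q]$, such that:*

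1. *$\|\hat f-\hat f_0\|_\infty=O(n^{-\infty})$;*
2. *$\mathcal W(f)=\mathcal W(f_0)+O(n^{-\infty})$ on every cover of degree $n$;*
3. *$|\mathcal W(f)|\lesssim NT^2$ on every cover of every degree $N$.*

*Proof.* Take a real even Schwartz function $k$ of integral $1$, with $\hat k$ constant near $0$ and supported in $[-1,1]$. Put $\tilde F=F*qk(q\,\cdot)$. All higher moments of $k$ vanish, so Taylor's theorem gives
$$|\tilde F(s)-F(s)|\lesssim_j n^{-\varepsilon j}(1+|s|/T)^{-4}\quad\text{for all }j.$$
The function $f(r)=\tilde F(\sqrt{r^2+1/4})$ is entire because $\tilde F$ is even and entire. If $s^2=r^2+\frac14$, then $\min_\pm|s\pm r|\le\frac12$. So the Paley–Wiener theorem gives the claim about $\hat f$.

Positivity of the hyperbolic heat kernel bounds the twisted heat trace of a degree-$N$ cover by $N$ times the untwisted heat trace of $X$. Hence $\#\{j:\lambda_j\le s^2\}\lesssim N(1+s^2)$. The three claims follow. ∎

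*Proof of Proposition 4.* Apply Lemma 6 to $F(s)=1-\theta(2(s^2-\frac14)/\eta)$, with $\Lambda=1/\eta$ and $T=1$. Then $f_0$ vanishes on $\mathbb R$, and $\mathcal W(f_0)$ is at least the number of eigenvalues in question. Also $\lim_N\mathbb E_N\mathcal W(f)=\mu(f)=O(n^{-\infty})$. Proposition 5 with $a=1$ gives $\mathbb E_n\mathcal W(f_0)\lesssim(n^\varepsilon/\eta)^{6+2\varepsilon}/n$ for small $\varepsilon$. Rename $\varepsilon$. ∎

### The regularised statistic

Assume $L/\log T\to\infty$ and $LT\le n$, and take energies $\alpha_i$ as in Theorem 1. Fix real numbers $t_i$ and put
$$h=\sum t_ih_{\alpha_i},\qquad c(t)=\sum t_i\cos(\alpha_it),\qquad v=\sigma^2\sum t_i^2.$$
Then $\hat h(t)=2L^{-1}\hat\psi(t/L)c(t)$.

The function $f_0(r)=h(r)\theta(L^2r^2)$ satisfies the hypothesis of Lemma 6 with $\Lambda=L$. For $r\ge\alpha_0/2$ this follows from the chain rule. For $-2L^{-2}\le r^2\le\alpha_0^2/4$, view $h$ as an entire function of $r^2$. On the disc of radius $L^{-2}$ about such a point, $|\mathrm{Im}\,r|\le3/L$ and $|\mathrm{Re}\,r|\le3\alpha_0/4$. So $h=O(L^{-A})$ there for every $A$, and Cauchy's estimates give the same bound for every derivative of $f_0$ in $r^2$.

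Let $f$ be the function supplied by Lemma 6, with $q=Ln^\varepsilon$, and set
$$Y=\mathcal W(f)=\sum t_iW^\flat(\alpha_i)+O(n^{-\infty}).\tag{3.3}$$
Its coefficients in (3.2) vanish for $\ell_\delta>q$. Writing $\ell=\ell_\delta$, they satisfy
$$y_\delta=y^0_\delta+O\big(L^{-1}\ell e^{-\ell}+n^{-\infty}\ell e^{-\ell/2}\big),\qquad y_\delta^0=\frac4L\,\mathrm{Re}\,\chi(\delta)\,\ell e^{-\ell/2}\hat\psi(\ell/L)c(\ell).\tag{3.4}$$

**Lemma 7.** *We have $\mu(f)\to0$, $\sum y_\delta^2/d_\delta\to v$, $\max|y_\delta|\to0$ and $\sum\ell_\delta y_\delta^4\to0$. The same holds with $h$ in place of $f$.*

*Proof.* The last two claims follow from $|y_\delta|\lesssim L^{-1}\ell_\delta e^{-\ell_\delta/2}$. If $u$ is compactly supported, with $|u|\lesssim1$ and $|u'|\lesssim T$, then
$$\sum_{\beta\in\mathcal P}\mathrm{Re}\,\chi'(\beta)\,\ell_\beta e^{-\ell_\beta}u(\ell_\beta)=\tfrac12\mathbf 1_{\chi'=1}\int_0^\infty u+O(\log T).$$
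To see this, bound the terms with $\ell_\beta\le C\log T$ trivially, for a large constant $C$, and apply partial summation to the rest.

Terms with $d_\delta\ge3$ contribute $O(1/L)$ to $\mu(f)$. Terms with $d_\delta\ge2$ contribute $O(L^{-2})$ to $\sum y_\delta^2$. Using $2(\mathrm{Re}\,\chi)^2=1+\mathrm{Re}(\chi^2)$, we obtain
$$\mu(f)=\mathbf 1_{\chi^2=1}\int_0^\infty\hat\psi(u)c(Lu)\,du+o(1),$$
$$\sum y_\delta^2/d_\delta=4(1+\mathbf 1_{\chi^2=1})\int_0^\infty u\hat\psi(u)^2c(Lu)^2du+o(1).$$
The Riemann–Lebesgue lemma finishes the proof. ∎

*Proof of Theorem 3.* Replace the $C_\delta$ in (3.2) by their Poisson limits. The cumulant of order $j\ge2$ is then $\sum y_\delta^j/d_\delta$. By Lemma 7, all moments of this Poisson sum tend to those of a centred Gaussian of variance $v$.

For (b), apply Proposition 5 to $Y^k$, with $a=k$ and $B\asymp T^{2k}$. The error is
$$O\big(T^{2k}(Ln^\varepsilon)^{(3+\varepsilon)(k+1)}/n\big),\tag{3.5}$$
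which is $o(1)$ for small $\varepsilon$. For (a), apply it to $\mathcal W(h_\alpha)^k$. This has size $O(L)$, and we can take $B\asymp e^{kL/2}\le\sqrt n$. ∎

## 4. Switching along long geodesics

### 4.1 A family of curves

A *line* is a complete geodesic in $\mathbb H$. Let $\pi_B$ be the orthogonal projection onto a line $B$. The *overlap* of $B$ and $B'$ is the length of $\pi_B(B')$. It equals $2\log\coth(d/2)$ for lines at distance $d>0$. It is at most $2\log(2/\sin\vartheta)$ for lines crossing at angle $\vartheta$.

We use the following form of the Behrstock inequality.

> **(S)** If $I\subset B$ and $I'\subset B'$ are at distance at least $1$ from $\pi_B(B')$ and $\pi_{B'}(B)$ respectively, then $\pi_B^{-1}(I)$ and $\pi_{B'}^{-1}(I')$ are disjoint.

Indeed, by symmetry suppose $d(y,B')\le d(y,B)$. The closed ball about $y$ of radius $d(y,B)$ meets $B'$. It projects to within $\operatorname{arsinh}1<1$ of $\pi_B(y)$, so $\pi_B(y)\notin I$.

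**Lemma 8.** *Fix an integer $R\ge1$. For every large prime $p$ there is a set $\mathcal G$ of $p^R$ primitive closed geodesics of length $\asymp p^3$ with the following property. Any two distinct lines lying over members of $\mathcal G$ have overlap at most $\omega=O(p^2)$.*

*Proof.* Let $H=\langle a,b\rangle$ be the fundamental group of an embedded one-holed torus in $X$ with geodesic boundary. Let $K\subset\mathbb H$ be the lift of this torus preserved by $H$. For each $u\in\mathbb F_p[x]$ of degree less than $R$, put
$$w_u=\prod_{j=1}^pa\,b^{\,jp+u(j)},\qquad 0\le u(j)<p.$$
Each exponent determines $j$ and $u(j)$. Hence $R$ consecutive exponents determine $u$ and the position in the cyclic word. So the $w_u$ are not proper powers in $H$, and they are pairwise non-conjugate there, even up to inversion. Moreover, distinct axes of their conjugates share only $O(p^2)$ edges in the Cayley tree of $H$.

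This tree is equivariantly quasi-isometric to $K$. The Morse lemma gives the length bound, and the overlap bound for lines in $K$. Distinct $\Gamma$-translates of $K$ are a definite distance apart, so lines in different translates have bounded overlap. Finally, an element of $\Gamma$ carrying a line in $K$ into $K$ lies in $H$. Thus the geodesics are primitive and distinct in $X$. ∎

Put $M=p^3$. In this section $q\geq1$, and $(\omega+q)/M$ is assumed sufficiently small. A curve is *short* if its length is at most $q$. Sums over $\delta$ run over the set $\mathcal D_q$ of short elements of $\mathcal D$. We choose the base point of $X$ to lie on no closed geodesic.

### 4.2 Switches

Let $\Sigma\to X$ be a cover, possibly infinite or disconnected. A *switch over* $\gamma\in\mathcal G$ is an ordered pair $s=(c,c')$ of disjoint simple closed geodesics in $\Sigma$, both degree-one lifts of $\gamma$.

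Cut $\Sigma$ along $c$ and $c'$. Glue the left bank of each to the right bank of the other, matching points with the same parameter on $\gamma$. This gives a cover $\Sigma^s$ with the same fibre over the base point and the same Euler characteristic. The two seams, ordered by their left banks, form a switch that undoes the operation.

Switching is therefore an involution on the set of pairs $(\phi,s)$. Hence
$$\mathbb E_n\sum_{s\text{ over }\gamma}A(\phi,\phi^s)=0\qquad\text{for every antisymmetric }A.\tag{4.1}$$

A short primitive closed geodesic of $\Sigma$ is *destroyed* if it meets $c\cup c'$. A short primitive closed geodesic of $\Sigma^s$ is *created* if it meets the seams. Let $\xi(s)\in\mathbb Z^{\mathcal D_q}$ record, for each $\delta$, the number created minus the number destroyed. For a finite cover, $\xi_\delta(s)=C_\delta(\phi^s)-C_\delta(\phi)$.

For a function $P$ on $\mathbb Z^{\mathcal D_q}$ with $P(0)=0$, put
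$$S_\gamma(P)=\sum_{s\text{ over }\gamma}P(\xi(s)).$$
Let $e_\delta$ be the standard basis vectors, and let $i(\gamma,\delta)$ be the geometric intersection number.

**Proposition 9.** *For distinct $\gamma,\gamma'\in\mathcal G$,*
$$\lim_{N\to\infty}N\,\mathbb E_NS_\gamma(P)=m_\gamma(P):=2\sum_\delta\frac{i(\gamma,\delta)}{d_\delta}\big(P(e_\delta)+P(-e_\delta)\big),$$
$$\lim_{N\to\infty}N^2\,\mathbb E_N[S_\gamma(P)S_{\gamma'}(P)]=m_\gamma(P)m_{\gamma'}(P)+4\sum_\delta\frac{i(\gamma,\delta)\,i(\gamma',\delta)}{d_\delta}P(-e_\delta)^2.$$

The proof occupies §§4.3–4.5.

### 4.3 Leading terms count covers

A *marked cover* is a cover of $X$ with $r$ ordered points over the base point, at least one in each component. The isomorphism classes form a compact totally disconnected space $\mathfrak M_r$. Its topology is generated by the conditions $\gamma x_i=x_j$, for $\gamma\in\Gamma$, and their negations. Each $x\in[N]^r$ gives a point $(X_\phi,x)\in\mathfrak M_r$ after unmarked components are discarded.

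Give each cover the cell structure lifted from the standard one on $X$. We use two known results. In both, the complexes may be disconnected.

**(E1)** [PZ, Theorem 2.6]. Let $G$ be a finite subgraph of the 1-skeleton of a cover. Let $e(G)$ be the sum, over the components of $G$, of the Euler characteristics of the images of their fundamental groups in $\Gamma$. Then $\mathbb E_N\mathrm{emb}_G\sim a_GN^{e(G)}$ for a positive integer $a_G$.

**(E2)** For a nontrivial finitely generated $J\le\Gamma$, the core surface of $J\backslash\mathbb H$ is a compact connected subcomplex carrying $J$. It has Euler characteristic $\mathrm{Eu}(J)$ and is strongly boundary reduced [MP1]. A compact strongly boundary reduced complex $K$ has on average $(1+o(1))N^{\mathrm{Eu}(K)}$ embeddings in $X_\phi$ [MP2, Proposition 5.26].

**Lemma 10.** *Let $\Phi:\mathfrak M_r\to\mathbb R$ be locally constant. Suppose that every cover in its support has $\mathrm{Eu}\le-m$ and no simply connected component, and that only finitely many have $\mathrm{Eu}=-m$. Then*
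$$\lim_{N\to\infty}N^m\,\mathbb E_N\sum_{x\in[N]^r}\Phi(X_\phi,x)=\sum_{\mathrm{Eu}(\Sigma)=-m}\Phi(\Sigma).$$

*Proof.* Call $\mathbb E_N\#\{x:(X_\phi,x)\in U\}$ the *mass* of $U\subset\mathfrak M_r$. Fix $\Sigma$ in the support. Consider finite subgraphs $G$ of its 1-skeleton that contain the marks and are connected within each component. Let $U_G$ be the set of marked covers in which $G$ embeds compatibly with the marks. These sets form a basis of clopen neighbourhoods of $\Sigma$, and $U_G$ has mass $\mathbb E_N\mathrm{emb}_G$.

As $G$ exhausts the 1-skeleton, $e(G)\to\mathrm{Eu}(\Sigma)$. This includes the case $\mathrm{Eu}(\Sigma)=-\infty$, by considering first homology. So if $\mathrm{Eu}(\Sigma)<-m$, then (E1) gives a neighbourhood of mass $O(N^{-m-1})$.

If $\mathrm{Eu}(\Sigma)=-m$, take $G$ to contain the 1-skeleton of the union $K$ of the core surfaces. An embedding of $G$ induces an embedding of $K$ and is determined by it. So (E2) gives $a_G\le1$, and hence $a_G=1$.

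Thus the finitely many covers with $\mathrm{Eu}=-m$ have disjoint clopen neighbourhoods of mass $\sim N^{-m}$ on which $\Phi$ is constant. The rest of the support is compact, so it has mass $O(N^{-m-1})$. ∎

### 4.4 Cutting the long curves

The next lemma says that each long curve runs over a handle of its own. It is a geometric analogue of the small cancellation arguments of Arzhantseva and Ol'shanskii [AO].

**Lemma 11.** *Let every component of a cover $\Sigma$ have $\mathrm{Eu}\ge-2$. Let $c_1,\dots,c_k$ be distinct simple closed geodesics in $\Sigma$, each a degree-one lift of a member of $\mathcal G$. There are disjoint, properly embedded, bi-infinite geodesics $b_1,\dots,b_k$ such that:*

1. *$b_j$ crosses $c_j$ once and misses the other $c_i$;*
2. *no $b_j$ meets a short closed geodesic;*
3. *no $b_j$ meets a short geodesic arc with both ends on $\bigcup c_i$, other than a subarc of $c_j$.*

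*Proof.* Let $c$ be one of the curves, lying in the component $J\backslash\mathbb H$, and let $B$ be a line over $c$. We first find an open interval $I\subset B$ of length $\ell_c/13$ onto which no limit point of $J$ projects. This is trivial if $J$ is cyclic.

Otherwise, cut the convex core along $c$, unless $c$ is already a boundary curve. The cut locus of the boundary of the resulting surface is a geodesic graph with all valences at least $3$, onto which the surface deformation retracts [BE]. It therefore has at most $6$ edges. Their nearest-point projections divide the boundary into at most $12$ intervals. So there is an interval $I_0\subset B$ of length $\ell_c/12$ that faces, on each side, either a funnel or a single edge.

A side facing a funnel has no limit points. An edge lies on the line equidistant from $B$ and another boundary line $B'$, say at distance $d$ from $B$. This equidistant line projects onto an interval concentric with $\pi_B(B')$, of length
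$$2\log\coth(d/4)\le2\log\coth(d/2)+2.$$
Thus $\pi_B(B')$ contains $I_0$ shortened by $1$ at each end. The overlap exceeds $\omega$, so $B'$ does not lie over $c$. Hence $B'$ bounds the convex hull of the limit set, and no limit points lie behind it. The middle part of $I_0$ is the required $I$.

Let $I'\subset I$ be the concentric interval of length $2q+2$, and let $V=\pi_B^{-1}(I')$. Make this construction for each $c_j$.

Any line $B''\ne B$ over one of the curves in this component has its endpoints in the limit set. So $\pi_B(B'')$ either contains $I$ or misses it, and the overlap bound excludes the first case. By (S), the strips $V$ and their $J$-translates are disjoint when they belong to different lines. Those on the same line are disjoint because $|I'|<\ell_c$. The strips therefore embed disjointly in $\Sigma$, and each meets $\bigcup c_i$ only in its segment $I'$.

Let $b_j$ be the perpendicular through the midpoint of the strip of $c_j$. Since $\pi_B$ is 1-Lipschitz, a short geodesic meeting $b_j$ stays in that strip. The strip is isometric to a convex subset of $\mathbb H$, so claims 2 and 3 follow. ∎

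### 4.5 Proof of Proposition 9

Let $m\in\{1,2\}$, and let $\gamma_1,\dots,\gamma_m\in\mathcal G$ be distinct. A *configuration* is a cover $\Sigma$ with a switch over each $\gamma_i$, subject to two conditions:

- every switch destroys or creates something;
- every component contains one of the $2m$ curves.

Choose a representative of $\gamma_i$ in $\Gamma$. Degree-one lifts of $\gamma_i$ correspond to its fixed points in the fibre. Hence $\prod_iS_{\gamma_i}(P)=\sum_x\Phi(X_\phi,x)$, where $\Phi$ is a function on $\mathfrak M_{2m}$ supported on configurations. It depends only on a bounded neighbourhood of the marks, so it is locally constant. By Lemma 10, it suffices to classify the configurations with $\mathrm{Eu}(\Sigma)\ge-m$.

*Step 1: their shape.* Cut such a $\Sigma$ along the $2m$ geodesics of Lemma 11. Each component stays connected by claim 1, and each long curve becomes a geodesic segment. The Euler characteristic becomes $\mathrm{Eu}(\Sigma)+2m\ge m$. So at least $m$ of the cut components are simply connected. Call these *discs*. They are isometric to convex subsets of $\mathbb H$.

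Consider one switch $(c,c')$. Destroyed geodesics avoid the cuts, so none lies in a disc. A created geodesic is a cyclic concatenation of short arcs in $\Sigma$ with ends on $c\cup c'$, transverse to these curves. An arc ending on $c$ is followed by one starting on $c'$, and conversely. These arcs also avoid the cuts.

If $c$ and $c'$ lie in different components and one of these is a disc, then nothing is created. Otherwise the disc would contain a transverse geodesic arc from a geodesic segment back to itself. In particular, $c$ and $c'$ cannot lie in two different discs.

Each switch therefore meets at most one disc, while every disc meets some switch. So there are exactly $m$ discs, one for each switch. It follows that $\mathrm{Eu}(\Sigma)=-m$ and that all other cut components are annuli. Each switch has one of two types.

- **Type A.** One curve lies in a disc and the other in an annulus. Before cutting, the first component is the cylinder $\langle\gamma_i\rangle\backslash\mathbb H$. Nothing is created. The unique primitive closed geodesic of the annulus is destroyed, and the second curve crosses it exactly once. Thus $\xi=-e_\delta$, where $\delta$ is the projection of this geodesic.
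- **Type B.** Both curves lie in one disc. Nothing is destroyed.

If $m=1$, switching exchanges types A and B and negates $\xi$. If $m=2$, there are two possibilities. Either $\Sigma$ is a disjoint union of two one-switch configurations with $\mathrm{Eu}=-1$, or both switches have type A and share their annulus.

*Step 2: counting type A.* We claim that the number of configurations in which all $m$ switches have type A and destroy the same geodesic over $\delta$ is
$$\frac{2^m}{d_\delta}\prod_{i=1}^mi(\gamma_i,\delta).\tag{4.2}$$
Write $\delta=\beta^{d_\delta}$, with axis $A$. Such a configuration determines, for each $i$, a $\langle\delta\rangle$-orbit of lines $B_i$ over $\gamma_i$ crossing $A$. These orbits are defined up to the simultaneous action of $\langle\beta\rangle/\langle\delta\rangle$, which is free.

The component containing the destroyed geodesic has fundamental group generated by $\delta$ and the primitive translations along the $B_i$. So these data, together with the order of each pair, determine the configuration. The number of possible data is (4.2). It remains to show that all of them occur.

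Let $B$ belong to $\mathcal B=\bigcup_i\langle\delta\rangle B_i$, and let it cross $A$ at $x_B$ with angle $\vartheta$. Its $\langle\delta\rangle$-translates are pairwise disjoint. The distance $d$ from $B$ to $\delta B$ satisfies
$$\sinh(d/2)=\sinh(\ell_\delta/2)\sin\vartheta.$$
The overlap bound gives $\tanh(d/2)\ge e^{-\omega/2}$, so $\sin\vartheta\ge e^{-(\omega+q)/2}$. Hence $\pi_B(A)$ has length at most $\omega+q+2$. Every other line of $\mathcal B$ meets $A$, so it projects to within $2\omega+q+2$ of $x_B$.

For each $B\in\mathcal B$ over $\gamma_i$, take the two half-planes beyond the perpendiculars to $B$ at distance $\ell_{\gamma_i}/2$ from $x_B$. They miss $A$ and the other lines of $\mathcal B$. By (S), even their $1$-neighbourhoods are pairwise disjoint.

Remove these half-planes and divide by $\langle\delta\rangle$. Glue the two boundary lines belonging to $B_i$ by the primitive translation along $B_i$. The result is complete and locally isometric to $X$, so it is a cover. It has $\mathrm{Eu}=-m$. Each $B_i$ closes up to a simple geodesic crossing the primitive closed geodesic $\langle\delta\rangle\backslash A$. Adding the cylinders $\langle\gamma_i\rangle\backslash\mathbb H$ gives the required configuration. This proves (4.2).

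*Step 3: conclusion.* For $m=1$, types A and B together give $m_\gamma(P)$ in Lemma 10. For $m=2$, disjoint unions give $m_\gamma(P)m_{\gamma'}(P)$, and shared annuli give the remaining sum. ∎

### 4.6 Switching statistics have small size

**Lemma 12.** *Fix $k$. Let $Y_j=\mathcal W(f_j)$ for $j\le k$ be as in (3.1), with $\operatorname{supp}\hat f_j\subset[-q,q]$ and $\|\hat f_j\|_\infty\lesssim1$. For $\gamma\in\mathcal G$, the sum*
$$\sum_{s\text{ over }\gamma}\ \prod_{j}\big(Y_j(\phi^s)-Y_j(\phi)\big)$$
*agrees on all finite covers with a statistic of size $O(M)$.*

*Proof.* Expand using (3.1). The coefficients have absolute sum $e^{O(q)}$. It suffices to treat a sum over $s$ of a product of $k$ factors $\mathrm{fix}_\delta(\phi)$ or $\mathrm{fix}_\delta(\phi^s)$, with each $\delta$ short.

Cut $X$ into a polygon along piecewise geodesic loops dual to the generators. Choose the loops in general position with respect to all closed geodesics and their crossing points. Then $X_\phi$ is tiled by copies of the polygon, and its 1-skeleton is the dual graph. A closed geodesic of length $\ell$ crosses $O(\ell)$ sides.

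A pair of degree-one lifts of $\gamma$ is a realisation of two labelled cycles of length $O(M)$. Whether the lifts are simple and disjoint depends only on which of their tiles coincide.

A closed lift of $\delta$ to $X_\phi$ or $X_{\phi^s}$ is specified by the $O(q)$ tile sides it crosses. This is a realisation of $O(q)$ disjoint labelled edges. Between consecutive sides, the lift changes tile only at a seam. There it moves to the tile occupied by the other curve at the same parameter. So whether given edges describe a closed lift also depends only on which tiles coincide.

Each term is therefore a pattern count on $O(M+kq)$ vertices. ∎

## 5. Proofs of Theorems 1 and 2

Assume (R), and take $\varepsilon=10^{-4}$. Let $Y$, $v$ and $q=Ln^\varepsilon$ be as in §3. Lemma 7 and the error bound (3.5) for $k=1,2$ give
$$\mathbb E_nY\to0,\qquad\operatorname{Var}Y=\sum y_\delta^2/d_\delta+o(1)\to v.\tag{5.1}$$
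Put $Y^\circ=Y-\mathbb E_nY$ and $\varphi_n(t)=\mathbb E_ne^{itY^\circ}$. The coefficients $t_i$ are arbitrary. So by (1.1) and (3.3), Theorem 1 follows once we show that $\varphi_n(1)\to e^{-v/2}$.

Choose a prime $p$ with $M=p^3\asymp qn^\varepsilon$. Fix $R$ so large that $|\mathcal G|\ge n^{20}$. Then $(\omega+q)/M\to0$, so §4 applies. Define
$$\mathcal LP=\frac1{|\mathcal G|}\sum_{\gamma\in\mathcal G}\frac{nS_\gamma(P)}{2\kappa\ell_\gamma},\qquad\rho_\delta=\frac1{|\mathcal G|}\sum_{\gamma\in\mathcal G}\frac{i(\gamma,\delta)}{\kappa\ell_\gamma},$$
where $\kappa>0$ is chosen as follows.

By Bonahon [Bo], the intersection number is continuous on pairs of geodesic currents of length one, and these currents form a compact space. The length-one Liouville current meets each $\gamma$ with intersection number $\kappa\ell_\gamma$, for a constant $\kappa$. Primitive closed geodesics, ordered by length, equidistribute towards Liouville measure along a set of density one [La]. Hence, uniformly in $\mathcal G$,
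$$\rho_\delta\lesssim\ell_\delta,\qquad\rho_\beta/\ell_\beta\to1\ \text{ along a density-one subset of }\mathcal P.\tag{5.2}$$

### Step 1: an auxiliary statistic

We construct $Z$ so that its drift under switching is close to $-Y^\circ$. Fix $\tau\in(0,1)$, and define $\psi_\tau$ by $\hat\psi_\tau(u)=\hat\psi(u)/\sqrt{u^2+\tau^2}$. Construct $Y_\tau$ from $\psi_\tau$ exactly as $Y$ was constructed from $\psi$. Put $Z=Y_\tau/L$, with coefficients $z_\delta$ in (3.2).

Below, $o(1)$ refers to $n\to\infty$ with $\tau$ fixed. The constants in $O(\tau)$ and $O(\tau^2)$ do not depend on $\tau$.

By (3.4), the main term of $z_\delta$ is $y_\delta^0/\sqrt{\ell_\delta^2+\tau^2L^2}$. We have $|y_\delta^0|\lesssim L^{-1}\ell_\delta e^{-\ell_\delta/2}\mathbf 1_{\ell_\delta\le L}$. So proper powers, and the exceptional geodesics in (5.2), contribute $o(1)$ to $\sum(y^0_\delta)^2$. The prime geodesic theorem now gives
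$$\sum_\delta\frac{(\rho_\delta z_\delta-y_\delta)^2}{d_\delta}\le C\int_0^1u\Big(1-\frac u{\sqrt{u^2+\tau^2}}\Big)^2du+o(1)=O(\tau^2)+o(1).\tag{5.3}$$
Similarly $\sum\ell_\delta^2z_\delta^2=O(1)$ and $\sum\ell_\delta z_\delta^2=o(1)$.

### Step 2: moments of the switching at degree $n$

Write $\Delta Y=\sum y_\delta\xi_\delta$ and $\Delta Z=\sum z_\delta\xi_\delta$ for the changes under a switch. We claim that
$$\mathbb E_n\mathcal LP=\sum_\delta\frac{\rho_\delta}{d_\delta}\big(P(e_\delta)+P(-e_\delta)\big)+o(1)\quad\text{for }P=\Delta Z,\ \Delta Z\Delta Y,\ (\Delta Z)^2,\ (\Delta Y)^4,\tag{5.4}$$
$$\operatorname{Var}\mathcal LP=\sum_\delta\frac{\rho_\delta^2}{d_\delta}P(-e_\delta)^2+o(1)\quad\text{for }P=\Delta Z,\ \Delta Z\Delta Y.\tag{5.5}$$

Apply Proposition 5 to $NS_\gamma(P)$, and to $N^2S_\gamma(P)S_{\gamma'}(P)$ for $\gamma\ne\gamma'$, after replacing $Z$ by $LZ$. These statistics have size $O(M)$ by Lemma 12. Their limits are given by Proposition 9.

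On a cover of degree $N$ there are at most $N^2$ switches over $\gamma$. Lemma 6 gives $|\Delta Y|,\ L|\Delta Z|\lesssim NT^2$. The largest error comes from the second moment with $P=\Delta Z\Delta Y$, where $a=10$ and $B\asymp T^8$. After dividing by $L^2\ell_\gamma\ell_{\gamma'}$, this error is
$$\lesssim\frac{T^8M^{11(3+\varepsilon)}}{L^2M^2\,n}\lesssim T^8L^{29}n^{73\varepsilon-1}\lesssim n^{73\varepsilon-1/30}=o(1).$$
All other cases have $a\le8$ and $B\lesssim T^8$, so their errors are smaller.

The pairs $\gamma=\gamma'$ have total weight $|\mathcal G|^{-1}\le n^{-20}$ in $(\mathcal LP)^2$. Each such term is $O(n^{11})$, and its counterpart in the limit formula is $O(1)$. They are therefore negligible. The main terms in (5.4) are bounded, so subtracting the squared mean gives (5.5).

### Step 3: Stein's identity

Put $D_1=\mathcal L(\Delta Z)$ and $D_2=\mathcal L(\Delta Z\Delta Y)$. Apply (4.1) to $\Delta Z$ and to $\Delta Z\,(Y(\phi)+Y(\phi^s))$. This gives
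$$\mathbb E_nD_1=0,\qquad2\,\mathbb E_n[D_1Y^\circ]=-\mathbb E_nD_2.$$
Together with (5.1) and (5.3)–(5.5), we obtain
$$\mathbb E_n(D_1+Y^\circ)^2=\sum_\delta(\rho_\delta z_\delta-y_\delta)^2/d_\delta+o(1)=O(\tau^2)+o(1),$$
$$\mathbb E_nD_2=2\sum_\delta\rho_\delta z_\delta y_\delta/d_\delta+o(1)=2v+O(\tau)+o(1),$$
$$\operatorname{Var}D_2\le\max_\delta y_\delta^2\cdot\sum_\delta\rho_\delta^2z_\delta^2+o(1)=o(1).$$
By Cauchy–Schwarz, (5.4) and Lemma 7,
$$\mathbb E_n\mathcal L\big(|\Delta Z|(\Delta Y)^2\big)\le\big(\mathbb E_n\mathcal L((\Delta Z)^2)\big)^{1/2}\big(\mathbb E_n\mathcal L((\Delta Y)^4)\big)^{1/2}=o(1).$$

Now apply (4.1) to $\Delta Z\,\big(e^{itY^\circ(\phi)}+e^{itY^\circ(\phi^s)}\big)$, and use $|e^{ix}-1-ix|\le x^2/2$. Uniformly for $0\le t\le1$,
$$0=\mathbb E_n\big[e^{itY^\circ}(2D_1+itD_2)\big]+o(1)=-2\,\mathbb E_n[Y^\circ e^{itY^\circ}]+2itv\,\varphi_n(t)+O(\tau)+o(1).$$
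That is,
$$\varphi_n'(t)+vt\,\varphi_n(t)=O(\tau)+o(1).$$
Integrating gives $\limsup_n|\varphi_n(1)-e^{-v/2}|=O(\tau)$. Since $\varphi_n$ does not depend on $\tau$, we may let $\tau\to0$. This proves Theorem 1. ∎

*Proof of Theorem 2.* Let $\alpha,\alpha'$ be independent uniform points of $I$, independent of $\phi$. Then $L|\alpha-\alpha'|\to\infty$ in probability. Theorem 1 holds along every admissible sequence of energies, so $(W(\alpha),W(\alpha'))$ converges to two independent copies of $\mathcal N$.

For bounded continuous $u$, the average $|I|^{-1}\int_Iu(W(\alpha))\,d\alpha$ therefore has mean tending to $\mathbb Eu(\mathcal N)$ and second moment tending to $(\mathbb Eu(\mathcal N))^2$. This proves the theorem for bounded $u$.

In general, (1.1) allows us to replace $W$ by $W^\flat$. Theorem 3(b) gives $\sup_{\alpha\in I}\mathbb E_nW^\flat(\alpha)^4=O(1)$. So the energies with $|W^\flat(\alpha)|>K$ contribute $O(K^{-2})$ in expectation. Truncating $u$ and letting $K\to\infty$ completes the proof. ∎
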